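\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\pa}{par}
\newcommand{\CBV}{\mathit{CBV}}

\title{Small Peak Space and Finitely Many Full Traversals in Imperfect-Information Games via Anchored Pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With \emph{Total Regret-Based Pruning} (Total RBP), $T$ iterations of \emph{Counterfactual Regret Minimization} (CFR) traverse $O(|S|T+|H|\ln T)$ nodes. Here $H$ is the game tree and $S$ is the part consisting of best responses to some Nash equilibrium. We introduce \emph{Anchored RBP}, which traverses $O(|S^*|T+|H|K)$ nodes in every two-player zero-sum game with perfect recall. The set $S^*\subseteq S$ contains only the nodes that some equilibrium reaches. The number $K$ is independent of $T$ and is polynomial in the size of the equilibrium support, the branching factor, and the inverse of a strict-complementarity margin. Exploitability is at most $K/T$ and also decays exponentially in $T$. We give two versions whose space is small from the first iteration on. We also show that Total RBP attains both terms of its bound on games in which $|S^*|$ and $K$ are constants.
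\end{abstract}

\section{Introduction}

Extensive-form games with imperfect information describe sequential interactions whose participants know different things. Large two-player zero-sum instances are commonly solved with \emph{Counterfactual Regret Minimization} (CFR)~\cite{cfr}, whose average strategy approaches the set of Nash equilibria. In its plain form, CFR walks the whole tree on every iteration and stores numbers for every action. Much of that time and space may be spent on actions that no equilibrium plays.

\emph{Regret-Based Pruning} (RBP) skips an action for as long as its regret is sure to stay negative~\cite{rbp}. Brown and Sandholm strengthened it to \emph{Total RBP}~\cite{total}, later called best-response pruning~\cite{brp}. Their main theorem bounds the number of nodes traversed in $T$ iterations by $O(|S|T+|H|\ln T)$. They also show that storage is eventually needed only for actions that are best responses to some equilibrium. Three costs remain. A branch that ties with the best action against one equilibrium belongs to $S$, even if no equilibrium plays it. Pruned branches are revisited forever. And the early iterations keep the whole game in memory.

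In this paper we address all three with \emph{Anchored RBP}. It searches for a strategy profile, the \emph{anchor}, against which every pruned action loses by a fixed amount. It then runs CFR close to the anchor, where the pruned actions cannot become profitable and need not be checked. If the anchor is badly placed, CFR produces a linear inequality that shows how to move it. We prove that this happens a bounded number of times.

Our main result, Theorem~\ref{thm:main}, is that $T$ iterations traverse
\[
O\big(|S^*|\,T+|H|\,K\big)
\]
nodes and reach exploitability $\min\{K/T,\;2\exp(-T/(K\kappa))\}$. Here $\kappa$ is a condition number of the game that remains after pruning. We assume neither uniqueness of the equilibrium nor nondegeneracy. Some finite bound could of course be had by solving the whole game exactly with a linear program. What matters is that $K$ depends on neither $\kappa$ nor the number of nodes or information sets that are pruned. Theorem~\ref{thm:peak} gives space bounds that hold at all times and are also independent of these quantities.

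Several other lines of work are close to ours. Dynamic thresholding extends pruning to other regret minimizers~\cite{threshold}. Double-oracle methods solve a growing restricted game and expand it with best responses in the full game~\cite{do,rmdo}. Their bounds are in terms of the final restricted game, which can contain actions that no equilibrium plays. Equilibrium certificates avoid expanding the whole tree when good payoff bounds are available~\cite{cert}. Exponential convergence is known for restarted smoothing~\cite{gps} and for optimistic methods~\cite{lkl}. Recent variants of regret matching attain $O(1/T)$ rates, convergence to a single equilibrium, and locally exponential rates in matrix games~\cite{zas,nguyen,lihuang}. These fast methods work on the whole game in every iteration, so their guarantees multiply $|H|$ by a factor that grows with the accuracy. In our bound only $|S^*|$ is multiplied by such a factor. For matrix games, Maiti et al.~\cite{maiti} use the same notion of support as we do and need no margin. They bound payoff queries rather than time or space.

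Our results are theoretical, and the polynomial $K$ has high degree. When little can be pruned, the methods just cited have better bounds.

\section{Background}

We consider finite two-player zero-sum games with perfect recall. The set of histories (nodes) is $H$, the depth of the tree is $d$, and the set of information sets is $\mathcal I$. Each information set has at most $|A|$ actions, where $|A|\ge2$. Chance actions have positive probability. Player~1's payoff $u$ is scaled to lie in $[0,1]$.

We use the sequence form~\cite{sf}. A \emph{sequence} is a pair $(I,a)$ of an information set and an action, or one of the two empty sequences $\emptyset_1,\emptyset_2$. Let $\Sigma$ be the set of sequences of both players. Let $\pa(I)$ be the last sequence of the acting player before $I$. A \emph{profile} $x=(x_1,x_2)$ assigns to each sequence $s$ the probability $x_s$ that its owner takes all of his own actions up to and including $s$. The profiles form the polytope
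\[
X=\Big\{x\in\mathbb R^\Sigma_{\ge0}:\ x_{\emptyset_1}=x_{\emptyset_2}=1,\ \ \sum_a x_{(I,a)}=x_{\pa(I)}\text{ for all }I\Big\}.
\]
Its vertices are the \emph{pure} profiles. They are $0/1$ vectors, and we identify them with sets of sequences. If $x$ is written as a mixture of pure profiles, those containing $s$ have total weight $x_s$. Inequalities between profiles are coordinatewise. The description of $X$ shows that, for $x,y\in X$ and $0\le\alpha<1$,
\begin{equation}\label{eq:mix}
x\ge\alpha y\quad\Longrightarrow\quad x=\alpha y+(1-\alpha)y'\ \text{ for some }y'\in X.
\end{equation}

Define
\[
B(w,x)=u(w_1,x_2)-u(x_1,w_2),\qquad e(x)=\max_{w\in X}B(w,x).
\]
The form $B$ is bilinear, satisfies $B(x,w)=-B(w,x)$, and lies in $[-1,1]$ on profiles. The \emph{exploitability} $e(x)$ is the sum of the two players' gains from best responding. Thus $x$ is a Nash equilibrium exactly when $B(x,w)\ge0$ for all $w\in X$.

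A \emph{restriction} is a nonempty union $R$ of pure profiles. Equivalently, $R$ contains the empty sequences, and an information set has an action in $R$ exactly when its parent sequence is in $R$. Deleting all other actions gives a game $G_R$. Its profiles form the face $X_R$ of $X$ supported on $R$, and its exploitability is $e_R(x)=\max_{w\in X_R}B(w,x)$. Property~\eqref{eq:mix} also holds within $X_R$.

As in~\cite{total}, we measure time in nodes traversed and space in stored numbers, and arithmetic is exact. The game is read-only. We can step, in constant time and space, through the children of a history, the actions at an information set, the information sets with a given parent, and the terminal histories with a given last sequence of a player. A terminal history reports its payoff, its chance probability, and both last sequences. All $O(\cdot)$ bounds for our algorithm hide only absolute constants.

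\subsection{Counterfactual Regret Minimization}

We view CFR as an online learner on $X_R$ that accepts any linear utility $f(y)=\sum_s f_sy_s$, as in~\cite{laminar}. Given its current behavior strategy $\sigma$, it computes the counterfactual values
\begin{equation}\label{eq:values}
v(s)=f_s+\sum_{I:\,\pa(I)=s}v(I),\qquad v(I)=\sum_a\sigma(I,a)\,v(I,a).
\end{equation}
It adds $r(I,a)=v(I,a)-v(I)$ to the cumulative regret of $(I,a)$. By regret matching~\cite{rm}, the next strategy at $I$ is proportional to the positive cumulative regrets, or uniform if there are none. We call this an \emph{update with $f$}.

Ordinary CFR updates with $B(\cdot,x)$, where $x$ is its current profile. After $T$ iterations its average has exploitability at most $2|\mathcal I|\sqrt{|A|/T}$, which we call the \emph{CFR bound}. Taking $f=B(\cdot,x)$ and replacing the average in~\eqref{eq:values} by a maximum gives the \emph{counterfactual best response values} $\CBV^x(I,a)$ and $\CBV^x(I)$.

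\subsection{Total RBP and Essential Actions}

Let $\bar x^{t}$ be the average profile after $t$ iterations, and let $v^t(I)$ be the counterfactual value on iteration $t$. Let $\pi^t(I)$ be the probability that chance and the opponent play to $I$, and let $U(I,a)$ be the largest payoff reachable after $(I,a)$. With exact best responses, Total RBP skips $(I,a)$ on iterations $t_0+1,\dots,t_1$ for as long as
\begin{equation}\label{eq:total}
t_0\,\CBV^{\bar x^{t_0}}(I,a)+\sum_{t=t_0+1}^{t_1}\pi^t(I)\,U(I,a)\le\sum_{t=1}^{t_1}v^t(I),
\end{equation}
and then recomputes a best response in the branch~\cite[Eq.~(9)]{total}. The set $S$ consists of the histories on which each player action $(I,a)$ has $\CBV^x(I,a)=\CBV^x(I)$ for some equilibrium $x$. The eventual space bound is $O(|\mathcal I_S||A|)$. Here $\mathcal I_S$ consists of the information sets whose owner has taken no earlier action that is suboptimal against every equilibrium.

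Call a sequence \emph{essential} if it has positive probability in some equilibrium. The essential sequences form a restriction $E$. Let $S^*$ be the set of histories of $G_E$. Equilibrium strategies are interchangeable, so these are the histories that some equilibrium reaches. An essential action is a counterfactual best response to every equilibrium. Hence $S^*\subseteq S$ and $|E|\le|\mathcal I_S||A|+2$.

The \emph{margin} $\delta\in(0,1]$ is the largest number for which some equilibrium $x^*$ satisfies
\begin{equation}\label{eq:margin}
x^*_s\ge\delta\ \text{ for all }s\in E,\qquad B(x^*,w)\ge\delta\ \text{ for all pure }w\not\subseteq E.
\end{equation}
We fix such an $x^*$. Every game has a positive margin. Indeed, in a matrix game, a pure strategy that is used by no optimal strategy fails to be a best response to some optimal strategy of the opponent~\cite{bks}. Applied to the normal form, this gives for each pure $w\not\subseteq E$ an equilibrium $x$ with $B(x,w)>0$. Average these with one equilibrium that plays $s$, for each $s\in E$.

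Our bounds are stated in terms of
\[
\chi=\max\{|E||A|,\ 1/\delta\}.
\]
We also let $\kappa\ge1$ be a number such that each $x\in X_E$ is within $\ell_\infty$-distance $\kappa\,e_E(x)$ of an equilibrium of $G_E$. It exists by Hoffman's theorem: the distance to a nonempty polyhedron is at most a constant times the largest violation of its defining inequalities~\cite{hoffman}. Matching pennies with small stakes shows that $\kappa$ is not bounded by any function of $\chi$. The algorithm is not told $E$, $\delta$, or $\kappa$.

\section{\emph{Anchored RBP}: Pruning That Need Not Be Rechecked}

A profile $p\in X_R$ is a \emph{$\gamma$-anchor for $R$} if
\[
p_s\ge\gamma\ \text{ for all }s\in R,\qquad B(p,w)\ge\gamma\ \text{ for all pure }w\not\subseteq R.
\]
One traversal of the game tests this property. Theorem~\ref{thm:safe} shows that a successful test justifies pruning in a whole neighborhood of $p$, at every accuracy. It also shows that a wrong choice of $R$ is exposed at bounded accuracy.

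\begin{theorem}\label{thm:safe}
Let $p$ be a $\gamma$-anchor for $R$, with $0<\gamma\le1$. Every $x\in X_R$ with $x\ge(1-\gamma/4)p$ is a $\gamma/2$-anchor for $R$ and satisfies $e(x)=e_R(x)$. If $R\ne E$, it also satisfies $e(x)\ge\gamma\delta/2$.
\end{theorem}

The algorithm tries the guesses $N=2,4,8,\dots$ for $\chi$. For each guess it sets
\[
\gamma=\frac1{2N},\qquad M=2^{18}N^6,\qquad L=576N^5,\qquad \lambda_i=2^{-i}\frac{\gamma}{16}\quad(i\ge0).
\]
It first calls \textsc{Identify}. If that returns a restriction $R$ with $|R|\le N$, it frees the memory of \textsc{Identify} and calls \textsc{Anchor}$(R)$. Otherwise it moves to the next guess. It also moves to the next guess if either procedure makes $M$ updates of its own CFR instance.

\paragraph{\textsc{Identify}.} Call a pure profile $w$ \emph{light} if $|w|\le N$. Start a new CFR instance on $X$ and repeat the following, where $x$ is its current profile.
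\begin{itemize}
\item[(I1)] If $B(x,w)<-\gamma^2/2$ for some light $w$, update with $f(y)=B(y,w)$.
\item[(I2)] Otherwise, if $x_s+B(x,w)<\gamma$ for some light $w$ and some $s\in w$, update with $f(y)=y_s+B(y,w)$.
\item[(I3)] Otherwise, return $\{s:x_s>\gamma/2\}$.
\end{itemize}
Step (I2) breaks ties. It pushes each action either to be played or to be strictly deterred.

\paragraph{\textsc{Anchor}$(R)$.} Start a new CFR instance on $X_R$ and repeat the following, where $p$ is its current profile.
\begin{itemize}
\item[(A1)] If $p_s<\gamma$ for some $s\in R$, update with $f(y)=y_s$.
\item[(A2)] Otherwise, if $B(p,w)<\gamma$ for some pure $w\not\subseteq R$, update with $f(y)=B(y,w)$.
\item[(A3)] Otherwise $p$ is a $\gamma$-anchor. Call \textsc{Refine}$(p)$. If the call returns a profile $x$, update with $f(y)=\gamma B(y,x)/e_R(x)$.
\end{itemize}

\paragraph{\textsc{Run}$(q,\lambda,\tau)$.} Start a new CFR instance on $X_R$. For $t=1,\dots,\tau$, let $b^t$ be its current profile and compute
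\[
y^t=(1-\lambda)q+\lambda b^t,\qquad g_t=e_R(y^t),\qquad x^t=(1-\lambda_0g_t)\,y^t+\lambda_0g_t\,w^t,
\]
where $w^t\in X_R$ attains $B(w^t,y^t)=g_t$. Update with $B(\cdot,x^t)$. The \emph{result} is $\bar x=\frac1\tau\sum_tx^t$. The run \emph{fails} if
\begin{equation}\label{eq:fail}
(1-\lambda)B(q,\bar x)<-\frac\lambda2\,e_R(\bar x),
\end{equation}
and \emph{succeeds} otherwise.

\paragraph{\textsc{Refine}$(p)$.} Proceed in rounds $j=0,1,2,\dots$. In round $j$, set $q^0=p$. For $i=0,1,2,\dots$, let $q^{i+1}$ be the result of \textsc{Run}$(q^i,\lambda_i,2^jL)$. If this run fails and $i=0$, return its result. If it fails and $i\ge1$, begin the next round.

\medskip
An \emph{iteration} is one pass through (I1)--(I3), one pass through (A1)--(A3) apart from its call to \textsc{Refine}, or one step of a run. Each consists of at most one CFR update and a constant number of best-response computations. Runs touch only the histories of $G_R$. The \emph{output} at any time is the result with the smallest value of $e_R$ among all runs so far, with ties going to the earliest. Before the first run ends, the output is the uniform profile.

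Several ingredients come from earlier work. Locating the optimal face first is standard for interior-point methods~\cite{my}. Training CFR against best responses is the idea of CFR-BR~\cite{cfrbr}, and we count its updates by the margin argument for the perceptron~\cite{novikoff}. The mixture $y^t$ is a two-sided restricted Nash response~\cite{rnr}. The move from $y^t$ to $x^t$ plays the role of an extragradient step~\cite{korpelevich}. Restarting under an error bound follows~\cite{gps}.

\subsection{Anchored RBP Stores Only Essential Actions}

When $N\ge\chi$, every utility given to \textsc{Identify} or \textsc{Anchor} favors $x^*$ over the current profile by at least $\gamma^2/32$. This includes the utility built from a failed run, however small the exploitability of that run is. The regret of CFR against $x^*$ involves only the information sets that $x^*$ plays to. So the number of such updates is polynomial in $\chi$, regardless of how large the rest of the game is.

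\begin{theorem}\label{thm:space}
In every two-player zero-sum game with perfect recall, all but $K=O(\chi^{12})$ iterations of Anchored RBP traverse only nodes of $S^*$ and use $O(|E|+d)$ space in total.
\end{theorem}

Of the remaining iterations, only those of \textsc{Identify} store a regret for every action in the game. Even this can be avoided. Each utility in \textsc{Identify} is described by a light profile and at most one sequence. One can keep the list of these descriptions and recompute any regret when it is needed. (Short lists of pure strategies have long been used to represent approximate solutions of matrix games~\cite{ly}.) Alternatively, one can replace \textsc{Identify} by a search through small restrictions. This is slower, but the space becomes linear.

\begin{theorem}\label{thm:peak}
In every two-player zero-sum game with perfect recall, the following hold.
\begin{itemize}
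\item[(a)] Anchored RBP can be implemented, with the same iterates, so that it never uses more than $O(d\chi^7)$ space.
\item[(b)] A variant of Anchored RBP never uses more than $O(|E|+d+\log(1/\delta))$ space. It satisfies Theorem~\ref{thm:space} with $K=O(\hat\chi^{13})$, where $\hat\chi=\max\{(2|A|)^{|E|},1/\delta\}$.
\end{itemize}
\end{theorem}

\subsection{Anchored RBP Traverses Fewer Nodes}

Near an anchor, every retained action has probability bounded away from zero. Low exploitability then forces all counterfactual regrets of an iteration to be small. The step toward $w^t$ gains an amount quadratic in the exploitability, which offsets the accumulated regret. As a result, a successful run converges at rate $1/\tau$ with ordinary regret matching. Shrinking the neighborhood from one run to the next makes the rate exponential.

\begin{theorem}\label{thm:main}
In every two-player zero-sum game with perfect recall, there is $K=O(\chi^{12})$ such that, for all $T\ge1$, the first $T$ iterations of Anchored RBP traverse
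\[
O\big(|S^*|\,T+|H|\,K\big)
\]
nodes, and the output then has exploitability at most
\[
\min\Big\{\frac KT,\ 2\exp\Big(-\frac{T}{K\kappa}\Big)\Big\}.
\]
The outputs converge to a single Nash equilibrium, whose support is exactly $E$.

The same holds for the implementation in Theorem~\ref{thm:peak}(a) with $\chi^{O(1)}|H|^2$ additional nodes, and for the variant in Theorem~\ref{thm:peak}(b) with $K=O(\hat\chi^{13})$.
\end{theorem}

In particular, the number of nodes needed to reach exploitability $\epsilon\le1$ is
\[
O\Big(K|H|+K|S^*|\min\big\{1/\epsilon,\ \kappa\log(2/\epsilon)\big\}\Big).
\]
For a fixed game, the guarantee of Total RBP is $O(|S|/\epsilon^2+|H|\log(1/\epsilon))$.

For small $T$, the bound $K/T$ can be weaker than the CFR bound. A safeguard removes this drawback, so that we also keep the guarantee of Total RBP on every iteration, up to a constant factor.

\begin{corollary}\label{cor:guard}
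Anchored RBP can be interleaved with ordinary CFR so that, for every $T$, its exploitability is at most three times the CFR bound. Theorem~\ref{thm:space} and the node and exploitability bounds of Theorem~\ref{thm:main} then hold with $K=O(\chi^{24})$.
\end{corollary}

\section{Examples and Limits}

The improvement is not only in the analysis. Both terms of the bound for Total RBP are attained on very simple games.

\begin{proposition}\label{prop:lower}
There are two families of arbitrarily large games, each with $|S^*|=O(1)$ and $\chi=O(1)$, such that:
\begin{itemize}
\item[(a)] on the first, $T$ iterations of CFR with Total RBP traverse $\Omega(|H|T)$ nodes;
\item[(b)] on the second, $|S|=2$ and they traverse $\Omega(|H|\ln T)$ nodes.
\end{itemize}
On both families, Anchored RBP traverses $O(T+|H|)$ nodes.
\end{proposition}

In the first family, CFR converges to an equilibrium against which an inessential action ties with the best action. So a rule that prunes actions for being worse must change the trajectory of CFR in order to reach $S^*$. The next proposition shows that no such rule can go further.

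\begin{proposition}\label{prop:limit}
For every profile $x$ and every essential $(I,a)$,
\[
\CBV^x(I)-\CBV^x(I,a)\le 2e(x)/\delta .
\]
Hence a convergent algorithm that prunes an action only while it trails the best action by a fixed positive amount must eventually retain all of $E$.
\end{proposition}

\section{Conclusions}

Anchored RBP confines all but a bounded number of iterations to the part of the tree that equilibria reach. The bound depends on neither the accuracy nor the size of the pruned part, and the whole game never has to be stored. We obtained linear peak space and polynomial $K$ in separate versions, and we do not know whether one algorithm can have both. We have not optimized the degree of $K$ or tested the method in practice. Our outputs converge to a single equilibrium, but we do not settle the question in~\cite{total} of whether the averages of unmodified CFR always do.

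\appendix
\bigskip
\noindent{\LARGE\bf Appendix}

\medskip\noindent
This appendix contains all proofs. Each lemma appears before the first proof that uses it. The \emph{range} of a function on a set is its maximum minus its minimum.

\section{Lemma~\ref{lem:regret}}

Lemma~\ref{lem:regret} is the usual analysis of CFR~\cite{cfr,rm}, with the dependence on the comparator and on each utility kept explicit.

\begin{lemma}\label{lem:regret}
Suppose CFR on $X_R$ plays $x^1,\dots,x^J$ and is updated with $f^1,\dots,f^J$, where $f^t$ has range at most $\omega_t$ on $X_R$. Then, for every $w\in X_R$,
\[
\sum_t\big(f^t(w)-f^t(x^t)\big)\le C(w)\Big(\sum_t\omega_t^2\Big)^{1/2},\qquad C(w)=\sum_{I:\,w_{\pa(I)}>0}\sqrt{n_I},
\]
where $n_I$ is the number of actions of $I$ in $R$. Moreover, $C(w)\le|R|$, and $C(x^*)\le\chi$ whenever $E\subseteq R$.
\end{lemma}

\begin{proof}
Substitute $f_s=v(s)-\sum_{\pa(I)=s}v(I)$ from~\eqref{eq:values} and use $w_{\pa(I)}=\sum_aw_{(I,a)}$. This gives
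\[
f^t(w)-f^t(x^t)=\sum_{(I,a)}w_{(I,a)}\,r^t(I,a).
\]
Consider the profile that plays to $I$ with probability one and otherwise follows the current behavior strategy. Switching it to $a$ at $I$ changes $f^t$ by $r^t(I,a)$. Hence $|r^t(I,a)|\le\omega_t$.

Let $\rho^t$ be the vector of cumulative regrets at $I$. Regret matching ensures $\langle\rho^{t-1}_+,r^t(I,\cdot)\rangle=0$. Therefore
\[
\|\rho^t_+\|_2^2\le\|\rho^{t-1}_++r^t(I,\cdot)\|_2^2\le\|\rho^{t-1}_+\|_2^2+n_I\omega_t^2 .
\]
So each cumulative regret at $I$ is at most $(n_I\sum_t\omega_t^2)^{1/2}$, and the main inequality follows. Finally, $\sum_I n_I\le|R|$, and at most $|E|$ information sets have their parent in $E$.
\end{proof}

\section{Lemma~\ref{lem:reveal}}

Lemma~\ref{lem:reveal} shows what an approximate equilibrium reveals about $E$. It uses only responses that lie inside $E$.

\begin{lemma}\label{lem:reveal}
Let $x\in X$ and $\epsilon\ge0$ satisfy $B(w,x)\le\epsilon$ for every pure $w\subseteq E$.
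\begin{itemize}
\item[(i)] If $s\notin E$, then $x_s\le\epsilon/\delta$.
\item[(ii)] If $s\in E$, then some pure $w\subseteq E$ with $s\in w$ has $B(x,w)\le\epsilon/\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
The equilibrium $x^*$ is a mixture of pure profiles contained in $E$. Hence $0\le B(x^*,x)\le\epsilon$.

For (i), write $x$ as a mixture of pure profiles $w$. All of them have $B(x^*,w)\ge0$. Those containing $s$ have total weight $x_s$ and satisfy $B(x^*,w)\ge\delta$. So $\delta x_s\le\epsilon$.

For (ii), let $\beta$ be the maximum of $B(w,x)$ over pure $w\subseteq E$ containing $s$. Decomposing $x^*$ gives $0\le B(x^*,x)\le x^*_s\beta+\epsilon$. Thus $\beta\ge-\epsilon/x^*_s\ge-\epsilon/\delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:safe}}

\begin{proof}
By~\eqref{eq:mix}, $x=(1-\gamma/4)p+(\gamma/4)y$ for some $y\in X_R$. So $x_s\ge\gamma/2$ on $R$. For each pure $w\not\subseteq R$,
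\[
B(x,w)\ge(1-\gamma/4)\gamma-\gamma/4\ge\gamma/2 .
\]
Thus $x$ is a $\gamma/2$-anchor. Such a $w$ has $B(w,x)<0\le e_R(x)$, so $e(x)=e_R(x)$.

Now apply Lemma~\ref{lem:reveal} with $\epsilon=e(x)$. If $s\in R\setminus E$, part (i) gives $\gamma/2\le x_s\le e(x)/\delta$. If $s\in E\setminus R$, part (ii) gives a pure $w\not\subseteq R$ with $\gamma/2\le B(x,w)\le e(x)/\delta$.
\end{proof}

\section{Lemma~\ref{lem:run}}

Lemma~\ref{lem:run} analyzes a single run. Here and in Lemma~\ref{lem:refine}, $N$ is any guess and $R$ is any restriction with $|R|\le N$.

\begin{lemma}\label{lem:run}
\begin{itemize}
\item[(i)] If $x\in X_R$ has $x_s\ge\gamma/2$ on $R$, then $B(\cdot,x)$ has range at most $2e_R(x)/\gamma$ on $X_R$.
\item[(ii)] If \textsc{Run}$(q,\lambda,\tau)$ succeeds and each $y^t$ is at least $\gamma/2$ on $R$, then $e_R(\bar x)\le L\lambda/\tau$.
\item[(iii)] If $G_R$ has an equilibrium $q^*\ge(1-\lambda/2)q$, then \textsc{Run}$(q,\lambda,\tau)$ succeeds.
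\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $\theta=\gamma/2$ and let $w\in X_R$. Since $x\ge\theta w$, property~\eqref{eq:mix} gives
\[
0=B(x,x)\le\theta B(w,x)+(1-\theta)e_R(x).
\]
Hence $e_R(x)-B(w,x)\le e_R(x)/\theta$.

(ii) By (i), the utility $B(\cdot,x^t)$ has range at most $2g_t/\gamma+2\lambda_0g_t\le3g_t/\gamma$ on $X_R$. By skew-symmetry,
\[
B(y^t,x^t)=\lambda_0g_t\,B(y^t,w^t)=-\lambda_0g_t^2 .
\]
Let $Q=(\sum_tg_t^2)^{1/2}$ and $w\in X_R$. Since $(1-\lambda)q+\lambda w=y^t+\lambda(w-b^t)$, Lemma~\ref{lem:regret} gives
\[
\sum_tB\big((1-\lambda)q+\lambda w,\;x^t\big)\le-\lambda_0Q^2+\frac{3\lambda N}{\gamma}\,Q\le\frac{9\lambda^2N^2}{4\lambda_0\gamma^2}=288N^5\lambda^2 .
\]
Divide by $\tau$ and maximize over $w$:
\[
(1-\lambda)B(q,\bar x)+\lambda e_R(\bar x)\le\frac{L\lambda^2}{2\tau}.
\]
If the run succeeds, the left side is at least $\lambda e_R(\bar x)/2$.

(iii) Write $q^*=(1-\lambda/2)q+(\lambda/2)w$ with $w\in X_R$. Then
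\[
0\le B(q^*,\bar x)\le(1-\lambda/2)B(q,\bar x)+(\lambda/2)e_R(\bar x).
\]
If \eqref{eq:fail} held, $B(q,\bar x)$ would be negative, and so would the right side.
\end{proof}

\section{Lemma~\ref{lem:refine}}

Lemma~\ref{lem:refine} shows that a call to \textsc{Refine} is safe, and that it either converges quickly or returns a useful utility.

\begin{lemma}\label{lem:refine}
Let $p$ be a $\gamma$-anchor for $R$, let $0<\epsilon\le1$, and consider \textsc{Refine}$(p)$.
\begin{itemize}
\item[(i)] Every result $x$ of a run satisfies $x\ge(1-\gamma/4)p$. In particular, $e(x)=e_R(x)$.
\item[(ii)] If the call returns $x$, then $e_R(x)>0$. The utility $f$ in (A3) has range at most $2$ on $X_R$ and satisfies $f(p)<-\gamma^2/32$.
\item[(iii)] Within $4L(1+\gamma/\epsilon)$ iterations, the call returns or produces a result with exploitability at most $\epsilon$.
\item[(iv)] If $R\ne E$, the call returns within $20L/\delta$ iterations.
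\item[(v)] If $R=E$, the call has finitely many rounds, and (iii) also holds with the bound $64\kappa NL\log_2(2/\epsilon)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $(j,i)$ for run $i$ of round $j$.

(i) Fix $j$. We prove by induction on $i$ that $q^{i+1}\ge(1-2\lambda_i)q^i$, and that
\begin{equation}\label{eq:success}
\text{if $(j,i)$ succeeds, then }\ e_R(q^{i+1})\le2^{-j}\lambda_i=2^{-i-j}\lambda_0 .
\end{equation}
For $i=0$ we have $\lambda_0g_t\le\lambda_0$. For $i\ge1$ the previous run succeeded, so $e_R(q^i)\le2\lambda_i$. Convexity of $e_R$ then gives $g_t\le3\lambda_i$, so $\lambda_0g_t\le\lambda_i$. In both cases $y^t$ and $x^t$ are at least $(1-\lambda_i)^2q^i\ge(1-2\lambda_i)q^i$, and hence so is $q^{i+1}$.

Since $\sum_i2\lambda_i=\gamma/4$, all these profiles are at least $(1-\gamma/4)p$. They are therefore $\gamma/2$-anchors by Theorem~\ref{thm:safe}. Lemma~\ref{lem:run}(ii) now gives~\eqref{eq:success} and completes the induction.

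(ii) The returned $x$ is a $\gamma/2$-anchor and satisfies~\eqref{eq:fail} with $q=p$ and $\lambda=\lambda_0$. If $e_R(x)=0$, Lemma~\ref{lem:run}(i) would give $B(p,x)=B(x,x)=0$, contradicting~\eqref{eq:fail}. The same lemma bounds the range of $f$ by $2$. Finally, \eqref{eq:fail} implies $B(p,x)<-\lambda_0e_R(x)/2$. So $f(p)<-\gamma\lambda_0/2=-\gamma^2/32$.

(iii) Let $\ell\ge0$ be the least integer with $2^{-\ell}\lambda_0\le\epsilon$. A run $(j,i)$ with $i\ge1$ starts only after $(j,i-1)$ has succeeded. A run $(j,0)$ with $j\ge1$ starts only after $(j-1,0)$ has succeeded. By~\eqref{eq:success}, only runs with $i+j\le\ell$ are executed before a result with exploitability at most $\epsilon$ appears. Their total length is at most
\[
\sum_{j=0}^{\ell}(\ell-j+1)\,2^jL\le4\cdot2^\ell L\le4L(1+\gamma/\epsilon).
\]

(iv) By (i) and Theorem~\ref{thm:safe}, no result has exploitability below $\gamma\delta/2$. Apply (iii) with $\epsilon=\gamma\delta/4$.

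(v) Let $j^*$ be the least integer with $2^{j^*}\ge8\kappa/\gamma=16\kappa N$. Consider a run $(j^*,i)$ with $i\ge1$. By~\eqref{eq:success}, $G_E$ has an equilibrium $q^*$ with
\[
\|q^*-q^i\|_\infty\le\kappa\,2^{-j^*}\cdot2\lambda_i\le\gamma\lambda_i/4 .
\]
Since $q^i\ge\gamma/2$ on $E$, this implies $q^*\ge(1-\lambda_i/2)q^i$. The run succeeds by Lemma~\ref{lem:run}(iii). So the call never goes beyond round $j^*$.

Before accuracy $\epsilon$ is reached, each round has at most $\ell+1\le\log_2(2/\epsilon)$ runs. The bound follows from $\sum_{j\le j^*}2^j\le64\kappa N$.
\end{proof}

\section{Lemma~\ref{lem:guess}}

Lemma~\ref{lem:guess} shows that a large enough guess is never abandoned.

\begin{lemma}\label{lem:guess}
If $N\ge\chi$, then \textsc{Identify} returns $E$ after fewer than $M$ updates, and \textsc{Anchor}$(E)$ makes fewer than $M$ updates.
\end{lemma}

\begin{proof}
We have $\delta\ge2\gamma$, and every pure $w\subseteq E$ is light. Each utility $f$ in the two procedures has range at most $3$ on the relevant polytope. We claim that its value at $x^*$ exceeds its value at the current profile by at least $\gamma^2/32$.
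\begin{itemize}
\item In (I1), $f(x^*)\ge0$ because $x^*$ is an equilibrium, while $f(x)<-\gamma^2/2$.
\item In (I2), either $s\in E$ or $w\not\subseteq E$. In both cases \eqref{eq:margin} gives $f(x^*)\ge2\gamma$, while $f(x)<\gamma$.
\item In (A1) and (A2), \eqref{eq:margin} gives $f(x^*)\ge2\gamma$, while $f(p)<\gamma$.
\item In (A3), $f(x^*)\ge0$, while $f(p)<-\gamma^2/32$ by Lemma~\ref{lem:refine}(ii).
\end{itemize}
After $J$ updates, Lemma~\ref{lem:regret} gives $J\gamma^2/32\le3N\sqrt J$. Hence $J\le(384N^3)^2<M$.

So \textsc{Identify} reaches (I3). Since (I1) does not apply, Lemma~\ref{lem:reveal} holds with $\epsilon=\gamma^2/2$, and $\epsilon/\delta\le\gamma/4$. Thus $x_s\le\gamma/4$ for $s\notin E$. For $s\in E$, some light $w\ni s$ has $B(x,w)\le\gamma/4$. Since (I2) does not apply, $x_s\ge3\gamma/4$. The returned set is therefore $E$.
\end{proof}

\section{Lemma~\ref{lem:count}}

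Call an iteration \emph{essential} if it is a step of a run with $R=E$. Let $T(\epsilon)$ be the number of iterations until some run has produced a result with exploitability at most $\epsilon$.

\begin{lemma}\label{lem:count}
All but $O(\chi^{12})$ iterations are essential. For $0<\epsilon\le1$,
\[
T(\epsilon)=O\big(\chi^{12}+\chi^{10}/\epsilon\big)\qquad\text{and}\qquad T(\epsilon)=O\big(\chi^{12}\kappa\log(2/\epsilon)\big).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:guess}, every guess that is tried satisfies $N<2\chi$. The guesses double, so \textsc{Identify} and \textsc{Anchor} perform $O(\chi^6)$ iterations in total. In particular, there are $O(\chi^6)$ calls to \textsc{Refine}.

By Lemma~\ref{lem:refine}(iv), each call with $R\ne E$ takes $O(\chi^5/\delta)=O(\chi^6)$ iterations. This proves the first claim.

By Lemma~\ref{lem:refine}(iii) and (v), each call with $R=E$ contributes $O(\chi^5+\chi^4/\epsilon)$ iterations to $T(\epsilon)$, and also at most $O(\chi^6\kappa\log(2/\epsilon))$. Summing over the calls gives the two bounds.
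\end{proof}

\section{Lemma~\ref{lem:oracle}}

Lemma~\ref{lem:oracle} implements the searches in the algorithm by dynamic programming.

\begin{lemma}\label{lem:oracle}
\begin{itemize}
\item[(i)] The searches in (I1) and (I2) need $O(|H|)$ node visits, $O(|H|)$ queries to coordinates of $x$, and $O(dN^2)$ working space.
\item[(ii)] The search in (A2), together with the coefficients of its utility on $R$, needs $O(|H|)$ node visits and $O(dN)$ space. It can also be done with $O(N|H|)$ node visits and $O(|R|+d)$ space.
\end{itemize}
Each uses $N^{O(1)}|H|$ arithmetic operations.
\end{lemma}

\begin{proof}
For fixed $x$ and pure $w$, we have $B(x,w)=\sum_{s\in w}c_s$. The cost $c_s$ is a sum over the terminal histories with last sequence $s$, and each term uses one coordinate of $x$. The sequences and information sets form two trees of depth $O(d)$, one for each player. We walk these trees depth first.

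(i) Allow a sequence $s$ to be \emph{marked} at an extra cost $x_s$. At each vertex keep a table with an entry for each $k\le N$ and $m\in\{0,1\}$. The entry is the cheapest pure continuation that has $k$ sequences, $m$ of them marked. At an information set, take the best action for each entry. At a sequence, combine the tables of its child information sets one at a time by min-plus convolution, and then add the sequence itself, marked or not. Combine the two roots by convolution as well. The final entries with $m=0$ decide (I1), and those with $m=1$ decide (I2). A table and its minimizers occupy $O(N^2)$ space, and $O(d)$ tables are open at a time.

(ii) Keep two entries at each vertex: the cheapest continuation, and the cheapest continuation that uses a sequence outside $R$. The minimizer $w$ may be large, but it need not be stored. The coefficients of $B(\cdot,w)$ on $R$ are sums over $s\in w$, so these $|R|$ numbers can be carried along with each entry. Alternatively, fix a rule for breaking ties and repeat the walk $|R|$ times, carrying one coefficient each time.
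\end{proof}

\section{Proof of Theorem~\ref{thm:space}}

\begin{proof}
An essential iteration evaluates $B(\cdot,y^t)$ and $B(\cdot,x^t)$ on $E$. Each evaluation is one traversal of $G_E$. The best response and the CFR update then take $O(|E|)$ arithmetic operations. The test~\eqref{eq:fail} at the end of a run takes one more traversal of $G_E$.

During such an iteration the algorithm holds a stack of depth $O(d)$, the set $E$, the output, and a constant number of vectors indexed by $E$. These vectors include the regrets of the run and of the suspended call to \textsc{Anchor}. It remains to bound the size of the output.

A result of a run with $R\ne E$ has exploitability at least $\gamma\delta/2>\delta/(8\chi)$. By Lemma~\ref{lem:count}, $T(\delta/(8\chi))=O(\chi^{12})$. From that iteration on, the output is supported on $E$. Lemma~\ref{lem:count} also bounds the number of iterations that are not essential, which completes the proof.
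\end{proof}

\section{Proof of Theorem~\ref{thm:peak}}

\begin{proof}
(a) By Lemma~\ref{lem:oracle}(ii), \textsc{Anchor} and its subroutines use $O(d\chi)$ space. In \textsc{Identify}, store no regrets. Store instead the profile $w$, and in (I2) the sequence $s$, of each past update. This list occupies $O(MN)=O(\chi^7)$ space. Any coefficient $f^t_s$ can be computed from the list and the terminal histories with last sequence $s$.

Suppose $J\le M$ updates have been made and a coordinate $x_s$ of the current profile is requested. Walk the owner's tree depth first, and return from each vertex the vector of its counterfactual values on iterations $1,\dots,J$. At a sequence, this vector is a sum given by~\eqref{eq:values}. At an information set $I$, first collect the vectors of its actions. Then replay regret matching forward in time. This recovers the strategies at $I$ on iterations $1,\dots,J+1$, and with them the values $v^t(I)$. The product of the final action probabilities along the path to $s$ is $x_s$.

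This walk uses $O(d|A|M)=O(d\chi^7)$ space and $\chi^{O(1)}|H|$ time. By Lemma~\ref{lem:oracle}(i), an iteration needs $O(|H|)$ such queries. The set in (I3) is listed by querying each sequence, stopping if it exceeds $N$ elements. The iterates are unchanged, and the total time spent in \textsc{Identify} is $\chi^{O(1)}|H|^2$.

(b) Omit \textsc{Identify}. For guess $N$, put $k=\lfloor\log N/\log(2|A|)\rfloor$. Call \textsc{Anchor}$(R)$ in turn for every restriction $R$ with at most $k$ nonempty sequences, abandoning each call after $M$ updates. Each such $R$ has $|R|\le k+2\le N$. Use the second implementation in Lemma~\ref{lem:oracle}(ii).

To enumerate these restrictions, list the retained actions in depth-first order. Record for each its index and whether it is the last retained action at its information set. The resulting word determines $R$ and has length at most $k$ over $2|A|$ letters. So there are at most $2N$ candidate words, and they can be generated and decoded in $O(1+k+d)$ space.

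If $N\ge\hat\chi$, then $E$ is a candidate and $N\ge\chi$. By Lemma~\ref{lem:guess}, \textsc{Anchor}$(E)$ is then never abandoned. By Lemma~\ref{lem:refine}(iv), each call on another restriction ends. Hence $N<2\hat\chi$ throughout, and $k\le|E|+\log_2(1/\delta)+1$. This gives the space bound.

There are now $O(\hat\chi^7)$ iterations of \textsc{Anchor}, and at most that many calls to \textsc{Refine}. The proofs of Lemma~\ref{lem:count} and Theorem~\ref{thm:space} therefore apply with $\hat\chi$ in place of $\chi$ and one more factor of $\hat\chi$ in each count.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}
An essential iteration visits $O(|S^*|)$ nodes. By Lemma~\ref{lem:oracle}, any other iteration visits $O(|H|)$ nodes. Lemma~\ref{lem:count} gives the node bound.

By Lemma~\ref{lem:refine}(i), the values $e_R$ used to select the output are true exploitabilities. So if the output after $T$ iterations has exploitability greater than $\epsilon>0$, then $T<T(\epsilon)$. For a suitable $K=O(\chi^{12})$, Lemma~\ref{lem:count} gives $T<K/\epsilon$ and $T<K\kappa\ln(2/\epsilon)$. Letting $\epsilon$ increase to the exploitability of the output proves both rates.

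The algorithm never halts, but it performs finitely many iterations outside \textsc{Refine}. So some call to \textsc{Refine} never returns. By Lemma~\ref{lem:refine}(iv) and (v), this call has $R=E$ and has a last round, in which every run succeeds. In that round $q^{i+1}\ge(1-2\lambda_i)q^i$, so \eqref{eq:mix} gives $\|q^{i+1}-q^i\|_\infty\le2\lambda_i$. Thus the $q^i$ converge. By~\eqref{eq:success} their limit is an equilibrium, and it is at least $\gamma/2$ on $E$.

If the output changes infinitely often, its values are eventually a subsequence of the $q^i$. Otherwise its final value is a result with exploitability zero. By Theorem~\ref{thm:safe}, that result is an anchor for $E$. In both cases the outputs converge to an equilibrium with support $E$.

The implementation in Theorem~\ref{thm:peak}(a) changes only the cost of \textsc{Identify}, which was bounded in its proof. For the variant in (b), the iterations of \textsc{Anchor} visit $O(\hat\chi^8|H|)$ nodes in total. The argument above then applies with the counts from the proof of (b).
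\end{proof}

\section{Proof of Corollary~\ref{cor:guard}}

\begin{proof}
Put $C_0=2|\mathcal I|\sqrt{|A|}$; we may assume $|\mathcal I|\ge1$. Place a checkpoint after $t=1,2,4,\dots$ iterations of Anchored RBP. If the output there has exploitability above $C_0/\sqrt t$, run $t$ iterations of ordinary CFR. Keep their average until the next checkpoint is complete, and report it whenever it is better than the output.

Suppose $T$ iterations have been made in total and the last completed checkpoint is $t$. At most $2t$ of them belong to Anchored RBP and at most $4t$ to ordinary CFR. So the reported exploitability is at most $C_0/\sqrt t\le\sqrt6\,C_0/\sqrt T$. Before the first checkpoint is complete we have $T\le2$, and the bound is trivial.

By Theorem~\ref{thm:main}, ordinary CFR is run only if $K/t>C_0/\sqrt t$, which forces $t<K^2$. It therefore adds at most $2K^2$ iterations, and nothing it computes is stored after the first $O(K^2)$ iterations. All the bounds hold with $O(K^2)$ in place of $K$.
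\end{proof}

\section{Proof of Proposition~\ref{prop:lower}}

\begin{proof}
We use payoffs in $[-3,1]$. Rescaling them to $[0,1]$ affects neither regret matching nor~\eqref{eq:total}. In both families each player moves at most once. So the near-best-response values allowed in~\cite{total} equal the exact ones, and a regret that is reset after pruning equals the true regret. Let $n$ be even.

(a) Player~1 chooses a row. Player~2 then chooses a column without seeing the row. The expected payoffs to Player~1 are:
\begin{center}
\begin{tabular}{lrr}
\toprule
 & Left & Right\\
\midrule
Stay & $0$ & $0$\\
Enter & $0$ & $-2$\\
Other & $-3$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
After (Enter, Left), chance picks one of $n$ equally likely leaves, half paying $1$ and half paying $-1$. All other cells are leaves. The value is $0$, Stay is Player~1's only optimal strategy, and every strategy of Player~2 is optimal. Thus $|S^*|=4$. The equilibrium in which Player~2 mixes uniformly shows that $\chi=O(1)$.

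The first iteration is uniform and has value $-5/6$. It gives Player~1 the regrets $(5/6,-1/6,-2/3)$ and Player~2 the regrets $(1/6,-1/6)$. From then on the players choose Stay and Left, and no regret increases. At Player~1's information set $I$, for all $t_0,t_1\ge1$,
\[
t_0\,\CBV^{\bar x^{t_0}}(I,\text{Enter})=-1,\qquad\sum_{t=1}^{t_1}v^t(I)=-5/6,\qquad U(I,\text{Enter})=1 .
\]
So \eqref{eq:total} already fails for $t_1=t_0+1$, and Enter is never skipped. Player~2 plays Left with positive probability, so every update of Player~1 visits all $n$ leaves.

(b) Only Player~1 moves. Stay pays $0$. Enter leads to $n$ equally likely leaves, half paying $1$ and half paying $-3$. Here $|S|=|S^*|=2$ and $\chi=O(1)$. The first iteration has value $-1/2$, and Stay is played from then on. Condition~\eqref{eq:total} for Enter reads $-t_0+(t_1-t_0)\le-1/2$, so $t_1<2t_0$. The $n$ leaves are therefore visited again before the iteration count more than doubles, which happens $\Omega(\ln T)$ times.

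The claim about Anchored RBP follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Proposition~\ref{prop:limit}}

\begin{proof}
By Lemma~\ref{lem:reveal}(ii), some pure $w$ containing $(I,a)$ has $B(w,x)\ge-e(x)/\delta$. Replace its choices at and below $I$ by a counterfactual best response to $x$. This raises $B(w,x)$ by at least $\CBV^x(I)-\CBV^x(I,a)$, and the new value is at most $e(x)$. So the difference is at most $e(x)+e(x)/\delta\le2e(x)/\delta$.
\end{proof}

\end{document}
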